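\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bu}{\mathbf U}
\newcommand{\bow}{\mathbf w}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A short proof of the Steinberg type decomposition]{A short proof of the Steinberg type decomposition of higher level Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chari, Shereen, Venkatesh and Wand showed, for $\lie g$ classical or of type $G_2$, that a $\lie g$--stable affine Demazure module factors as a fusion product of Demazure modules of the same level. Venkatesh and Viswanath settled the remaining types. We give a short proof for all simple $\lie g$ in which no dimension or character is computed. Like those papers, it starts from the known presentation of the modules. The Demazure character formula and the combinatorics of the affine Weyl group are replaced by one observation: an explicit exponential of Cartan currents takes the extremal vector to a vector which has the same leading term and satisfies the defining relations of the tensor product.
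\end{abstract}

\maketitle

\section{Introduction}

Let $\lie g$ be a finite--dimensional complex simple Lie algebra. An extremal vector of dominant $\lie g$--weight $\lambda$, in an integrable highest weight module of level $\ell$ for the affine algebra $\widehat{\lie g}$, generates a finite--dimensional graded module for the current algebra $\lie g[t]$. This is the $\lie g$--stable Demazure module $D(\ell,\lambda)$. The main theorem of Chari, Shereen, Venkatesh and Wand \cite{CSVW} describes it in terms of the fusion product of Feigin and Loktev \cite{FL}:
$$D(\ell,\lambda^0+\ell\lambda^1+\cdots+\ell\lambda^k)\cong D(\ell,\lambda^0)*D(\ell,\ell\lambda^1)*\cdots*D(\ell,\ell\lambda^k).$$
Here $\lambda^0$ is a dominant weight and $\lambda^1,\dots,\lambda^k$ are dominant coweights. The level plays the part of the characteristic in Steinberg's tensor product theorem.

The case $\lambda^0=0$ is due to Fourier and Littelmann \cite{FoL1,FoL}, with another proof in \cite{CV}, and Venkatesh \cite{V} treated a family of cases in which $D(\ell,\lambda^0)$ is irreducible. Arbitrary $\lambda^0$ was handled in \cite{CSVW} for the classical types and $G_2$. That proof maps the left hand side onto the right hand side and then compares dimensions. The comparison is the hard part. It needs the Demazure character formula \cite{Kumar,Mathieu}, the results of \cite{FoL1} on Demazure operators, a length formula in the extended affine Weyl group, and a statement about orbits of that group which is checked type by type. Venkatesh and Viswanath \cite{VV} found a uniform proof of this last statement using alcoves. They kept the rest of the argument and so obtained the theorem in types $E$ and $F$. For simply--laced $\lie g$ the theorem is also contained in a result of Dumanski \cite[Corollary 2.3]{Dum}, which allows different levels and rests on the geometry of the Beilinson--Drinfeld Grassmannian (see also the account in \cite[Section 2]{KM}).

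In this paper we remove the comparison of dimensions altogether, and show directly that the surjection is injective. Let $v$ be the extremal vector which generates the left hand side. Let $0,z_1,\dots,z_k$ be the parameters of the fusion product, and regard the $\lambda^s$ as elements of the Cartan subalgebra. In the completion of the integrable module, consider
$$u=\exp\Big(\sum_{s=1}^k\sum_{r\ge1}\frac{z_s^r}{r}\,\lambda^s\otimes t^{-r}\Big)v.$$
Two commutator computations show that $u$ satisfies the defining relations of the tensor product from which the fusion product is built. Every relation of the fusion product is the leading term of a relation of that tensor product, and the leading term of $u$ is $v$. Hence $v$ satisfies every relation of the fusion product, and the theorem follows.

Apart from textbook facts we quote one result, the presentation of $D(\ell,\lambda)$ by generators and relations \cite{FoL,Naoi,CV}. It is a substantial theorem, but it is also the starting point of the proof in \cite{CSVW,VV}, where it is used in the same form. None of the other ingredients listed above is needed, and neither is the case $\lambda^0=0$. The factorization of characters, on which that proof depends, becomes a corollary.

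The tools we use are not new. The exponential above is one half of the vertex operator of \cite{FK,Segal}, and its commutation relations at arbitrary level are familiar from the theory of $Z$--algebras \cite{LW,LP}. The surjection is that of \cite{FoL,CV,V}. Taking leading terms of relations goes back to \cite{FL,FF}, and the Chinese remainder argument of Section \ref{tensor} is the usual one for Weyl modules \cite{CP}. Separating a coweight into pieces placed at distinct points is the idea behind the geometric work \cite{Zhu,DFF,Dum}. Our contribution is the use of the vector $u$ to prove injectivity.

\section{Preliminaries}

\subsection{} We write $\bz_+$ and $\bn$ for the non--negative and the positive integers. Fix a triangular decomposition $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$, with positive roots $R^+$, simple roots $\alpha_1,\dots,\alpha_n$ and dominant integral weights $P^+$. For $\alpha\in R^+$ let $x_\alpha^\pm,h_\alpha$ be an $\lie{sl}_2$--triple for $\alpha$, written $x_i^\pm,h_i$ when $\alpha=\alpha_i$. The invariant form $(\ ,\ )$ is scaled so that $(\alpha,\alpha)=2$ for long roots. Setting $d_\alpha=2/(\alpha,\alpha)$, we have $\mu(h_\alpha)=d_\alpha(\mu,\alpha)$ for $\mu\in\lie h^*$. The set of dominant coweights is
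$$L^+=\{\mu\in\lie h^*:(\mu,\alpha)\in\bz_+\ \text{for all}\ \alpha\in R^+\}\subset P^+.$$

\subsection{}\label{affine} Our reference for affine algebras is \cite{Kac}. In $\widehat{\lie g}=\lie g\otimes\bc[t,t^{-1}]\oplus\bc c\oplus\bc d$ the element $c$ is central and
$$[x\otimes t^r,y\otimes t^s]=[x,y]\otimes t^{r+s}+r\delta_{r,-s}(x,y)c,\qquad [d,x\otimes t^r]=r\,x\otimes t^r.$$
Let $\delta$ be the null root and $\Lambda_0$ the weight with $\Lambda_0(c)=1$ and $\Lambda_0(\lie h\oplus\bc d)=0$. Both are isotropic and orthogonal to $\lie h^*$, and $(\Lambda_0,\delta)=1$.

For a dominant integral weight $\Lambda$ of $\widehat{\lie g}$, let $V(\Lambda)$ be the irreducible module with highest weight $\Lambda$. The eigenspaces of $d$ on it are finite--dimensional $\lie g$--modules, and the eigenvalues lie in $\Lambda(d)-\bz_+$. Every weight $\eta$ of $V(\Lambda)$ satisfies $(\eta,\eta)\le(\Lambda,\Lambda)$ \cite[Proposition 11.4]{Kac}. If $\xi$ is conjugate to $\Lambda$ under the affine Weyl group and $\beta$ is a real root, it follows that
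\begin{equation}\label{extremal}
(\xi,\beta)\ge0\ \implies\ \widehat{\lie g}_\beta V(\Lambda)_\xi=0,
\end{equation}
since then $(\xi+\beta,\xi+\beta)>(\xi,\xi)=(\Lambda,\Lambda)$.

\subsection{}\label{fusion} Let $\bu$ be the enveloping algebra of $\lie g[t]=\lie g\otimes\bc[t]$. It is graded by powers of $t$. We write $\bu[r]$ for the piece of grade $r$ and put $\bu[{<}r]=\bigoplus_{j<r}\bu[j]$. A cyclic module $M=\bu m$ is filtered by the subspaces $\bu[{<}r]m$, and
$$\gr M=\bigoplus_{r\ge0}\bu[{<}r+1]m\big/\bu[{<}r]m$$
is a graded $\lie g[t]$--module, generated by the class $\overline m$ of $m$ in grade zero. By construction, for $X\in\bu[r]$ we have
\begin{equation}\label{leading}
X\overline m=0\iff (X+Y)m=0\ \ \text{for some}\ \ Y\in\bu[{<}r].
\end{equation}

For $z\in\bc$, let $M^z$ be the pull--back of $M$ by the automorphism $x\otimes f(t)\mapsto x\otimes f(t+z)$. Let $M_0,\dots,M_k$ be finite--dimensional graded modules with generators $m_0,\dots,m_k$, and let $z_0,\dots,z_k\in\bc$ be distinct. Then $m_0\otimes\cdots\otimes m_k$ generates $M_0^{z_0}\otimes\cdots\otimes M_k^{z_k}$, and the fusion product \cite{FL} is
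$$M_0^{z_0}*\cdots*M_k^{z_k}=\gr\left(M_0^{z_0}\otimes\cdots\otimes M_k^{z_k}\right).$$
The automorphism above changes an element of $\bu[r]$ by an element of $\bu[{<}r]$, so $\gr(M^z)\cong\gr M$. Therefore adding the same constant to all the $z_s$ does not change the fusion product.

\section{The main result}

We first recall the modules $D(\ell,\lambda)$ and their realization inside integrable modules. We then state the theorem and the proposition on which our proof turns.

\subsection{}\label{definition} Let $(\ell,\lambda)\in\bn\times P^+$. For $\alpha\in R^+$, define $a_\alpha,b_\alpha\in\bz_+$ by division with remainder:
$$\lambda(h_\alpha)=d_\alpha\ell\,a_\alpha+b_\alpha,\qquad 0\le b_\alpha<d_\alpha\ell.$$
The $\lie g[t]$--module $D(\ell,\lambda)$ has one generator $w_\lambda$, subject to
\begin{gather}
\lie n^+[t]w_\lambda=0,\qquad (h\otimes f)w_\lambda=f(0)\lambda(h)w_\lambda,\qquad (x_i^-)^{\lambda(h_i)+1}w_\lambda=0,\label{D1}\\
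(x_\alpha^-\otimes t^{a_\alpha+1}f)w_\lambda=0,\qquad (x_\alpha^-\otimes t^{a_\alpha}f)^{b_\alpha+1}w_\lambda=0,\label{D2}
\end{gather}
for all $h\in\lie h$, $f\in\bc[t]$, $1\le i\le n$ and $\alpha\in R^+$.

It is enough to impose \eqref{D2} for $f=1$. Indeed, if $x_\alpha^-\otimes t^r$ kills $w_\lambda$, then applying $h_\alpha\otimes t$ shows that $x^-_\alpha\otimes t^{r+1}$ does too. This gives the first relation for all $f$, and the second follows because $x_\alpha^-\otimes\bc[t]$ is abelian. In particular $D(\ell,\lambda)$ is graded, with $w_\lambda$ in grade zero. The same remarks show that it is the module defined in \cite[Section 3.1]{CSVW}: the pair $(s_\alpha,m_\alpha)$ used there is $(a_\alpha+1,b_\alpha)$ if $b_\alpha>0$ and $(a_\alpha,d_\alpha\ell)$ if $b_\alpha=0$.

\subsection{}\label{presentation} Since $\ell>0$, the orbit of $\ell\Lambda_0+\lambda$ under the affine Weyl group contains a unique dominant weight $\Lambda$. Put $V=V(\Lambda)$ and fix a non--zero vector $v\in V$ of weight $\ell\Lambda_0+\lambda$. Then $\bu v$ is the $\lie g$--stable Demazure module attached to $(\ell,\lambda)$. We quote its presentation from \cite[Theorem 2]{CV}. That theorem simplifies the relations given in \cite[Corollary 1]{FoL} and \cite[Proposition 3.6]{Naoi}, which come from the work of Joseph, Polo and Mathieu \cite{Joseph,Polo,Mathieu}.

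\begin{prop}
There is an isomorphism of $\lie g[t]$--modules $D(\ell,\lambda)\to\bu v$ sending $w_\lambda$ to $v$.\hfill\qedsymbol
\end{prop}

Let $V[r]$ be the eigenspace of $d$ on $V$ with eigenvalue $r\in\bz$. Then $v\in V[0]$, and $V[r]=0$ for large $r$. We shall work in the $\widehat{\lie g}$--module
$$\overline V=\prod_{r\in\bz}V[r].$$

\subsection{} The following is \cite[Theorem 1]{CSVW} together with its extension to types $E$ and $F$ in \cite{VV}.

\begin{thm}\label{main}
Let $\lie g$ be any simple Lie algebra and let $k,\ell\in\bn$. Suppose that
$$\lambda=\lambda^0+\ell\lambda^1+\cdots+\ell\lambda^k,\qquad\lambda^0\in P^+,\quad\lambda^1,\dots,\lambda^k\in L^+.$$
For all distinct $z_0,\dots,z_k\in\bc$,
$$D(\ell,\lambda)\cong D(\ell,\lambda^0)^{z_0}*D(\ell,\ell\lambda^1)^{z_1}*\cdots*D(\ell,\ell\lambda^k)^{z_k}$$
as graded $\lie g[t]$--modules. Thus the fusion product does not depend on $z_0,\dots,z_k$.
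\end{thm}

Passing to $\gr$ does not change a finite--dimensional module as a $\lie g$--module. So we recover the factorization which is proved with Demazure operators in \cite{FoL1} (for $\lambda^0=0$) and in \cite{CSVW,VV}.

\begin{cor}
As $\lie g$--modules, $D(\ell,\lambda)\cong D(\ell,\lambda^0)\otimes D(\ell,\ell\lambda^1)\otimes\cdots\otimes D(\ell,\ell\lambda^k)$.\hfill\qedsymbol
\end{cor}

\subsection{}\label{key} For the rest of the paper we fix the data of Theorem \ref{main}. By Section \ref{fusion} we may assume that $z_0=0$. Put $\nu^0=\lambda^0$ and $\nu^s=\ell\lambda^s$ for $s\ge1$. Let $a_\alpha,b_\alpha$ be the integers attached to $(\ell,\lambda)$ in Section \ref{definition}, and $a_\alpha^s,b_\alpha^s$ those attached to $(\ell,\nu^s)$. Since $\lambda^s\in L^+$ for $s\ge1$, we have
\begin{equation}\label{ab}
a^s_\alpha=(\lambda^s,\alpha),\quad b_\alpha^s=0\quad(s\ge1),\qquad\text{and hence}\qquad a_\alpha=\sum_{s=0}^ka_\alpha^s,\quad b_\alpha=b_\alpha^0.
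\end{equation}
Define a monic polynomial of degree $a_\alpha$ by
$$p_\alpha=\prod_{s=0}^k(t-z_s)^{a_\alpha^s}.$$
We deform \eqref{D1} and \eqref{D2} to the following conditions on a vector $u$ in a $\lie g[t]$--module:
\begin{gather}
\lie n^+[t]u=0,\qquad (h\otimes f)u=\sum_{s=0}^kf(z_s)\nu^s(h)u,\qquad (x_i^-)^{\lambda(h_i)+1}u=0,\label{T1}\\
(x_\alpha^-\otimes tp_\alpha f)u=0,\qquad (x_\alpha^-\otimes p_\alpha f)^{b_\alpha+1}u=0,\label{T2}
\end{gather}
again for all $h$, $f$, $i$ and $\alpha$. The next proposition takes the place of the dimension count. It is proved in Section \ref{keyproof}.

\begin{prop}
There is a vector $u\in v+\prod_{r<0}V[r]\subset\overline V$ which satisfies \eqref{T1} and \eqref{T2}.
\end{prop}

\section{Proof of Theorem \ref{main}}

In this section we deduce the theorem from Proposition \ref{key}. Set
$$D_s=D(\ell,\nu^s)^{z_s},\qquad T=D_0\otimes\cdots\otimes D_k,\qquad\bow=w_{\nu^0}\otimes\cdots\otimes w_{\nu^k},$$
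so that the fusion product is $\gr T$. The defining relations of $D_s$ are \eqref{D1} and \eqref{D2} for the weight $\nu^s$, with $f(0)$ replaced by $f(z_s)$ and the powers of $t$ replaced by powers of $t-z_s$.

\subsection{}\label{tensor} The first step is an application of the Chinese remainder theorem.

\begin{prop}
The relations \eqref{T1} and \eqref{T2} are defining relations for $T$ on the generator $\bow$.
\end{prop}

\begin{proof}
Clearly $\bow$ satisfies \eqref{T1}. For $s\ge1$ the element $x_\alpha^-\otimes p_\alpha f$ kills the generator of $D_s$, since $b_\alpha^s=0$. Its powers therefore act on $\bow$ through the factor $D_0$ alone. As $t^{a^0_\alpha}$ divides $p_\alpha$ and $b_\alpha=b_\alpha^0$, the relations of $D_0$ give \eqref{T2}.

Conversely, let $M$ be generated by a vector $u$ satisfying \eqref{T1} and \eqref{T2}. Choose an integer $N$ larger than all the $a_\alpha$ and put $q=\prod_{s=0}^k(t-z_s)^N$. The ideal $\lie g\otimes q\bc[t]$ kills $u$, and hence it kills $M$. So $M$ is a module for
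$$\lie g\otimes\bc[t]/(q)=\lie g_0\oplus\cdots\oplus\lie g_k,\qquad\lie g_s=\lie g\otimes C_s,\quad C_s=\bc[t]/\big((t-z_s)^N\big).$$
In the same way $D_s$ is a module for $\lie g_s$, and $T$ is the outer tensor product of these modules. The enveloping algebra of $\bigoplus_s\lie g_s$ is the tensor product of those of the $\lie g_s$. Thus there is a homomorphism $T\to M$ with $\bow\mapsto u$ provided that, for each $s$, the vector $u$ satisfies the relations of $D_s$ under the action of $\lie g_s$.

To check this, let $f$ in \eqref{T1} and \eqref{T2} range over the summand $C_s$ of $\bc[t]/(q)$. The first two relations in \eqref{D1} for $D_s$ follow at once. In $C_s$, the polynomial $p_\alpha$ is $(t-z_s)^{a^s_\alpha}$ times a unit. For $s=0$ this turns \eqref{T2} into the relations \eqref{D2} for $D_0$. For $s\ge1$ the element $t$ is also a unit of $C_s$, so the first relation in \eqref{T2} says that $x_\alpha^-\otimes(t-z_s)^{a_\alpha^s}C_s$ kills $u$. This implies both relations \eqref{D2} for $D_s$.

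It remains to check the third relation in \eqref{D1}. Let $1_s$ be the identity element of $C_s$ and let $m=\lambda(h_i)+1$. By \eqref{T1},
$$(x_i^-\otimes1_0+\cdots+x_i^-\otimes1_k)^mu=0.$$
The terms of the multinomial expansion have distinct weights with respect to $h_i\otimes1_0,\dots,h_i\otimes1_k$, so each of them is zero. In particular $(x_i^-\otimes1_s)^mu=0$. Under the $\lie{sl}_2$--triple $x_i^\pm\otimes1_s$, $h_i\otimes1_s$, the vector $u$ therefore generates a finite--dimensional module of highest weight $\nu^s(h_i)$. Hence $(x_i^-\otimes1_s)^{\nu^s(h_i)+1}u=0$.
\end{proof}

\subsection{} We can now prove Theorem \ref{main}. Take $f$ to be a power of $t$ in \eqref{T1} and $f=1$ in \eqref{T2}. Since $p_\alpha$ is monic of degree $a_\alpha$, the components of highest grade of these relations are the defining relations of $D(\ell,\lambda)$. By \eqref{leading} they hold for $\overline\bow$, and we get a surjective map of graded $\lie g[t]$--modules
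$$\varphi:D(\ell,\lambda)\longrightarrow\gr T,\qquad w_\lambda\mapsto\overline\bow.$$

To see that $\varphi$ is injective, let $X\in\bu[r]$ be such that $\varphi(Xw_\lambda)=0$. By \eqref{leading} there is $Y\in\bu[{<}r]$ with $(X+Y)\bow=0$. Let $u\in\overline V$ be the vector of Proposition \ref{key}. Proposition \ref{tensor} gives a homomorphism $T\to\overline V$ with $\bow\mapsto u$, and so
$$(X+Y)u=0.$$
All components of $u-v$ have negative grade, so the component of $(X+Y)u$ in $V[r]$ is $Xv$. Thus $Xv=0$, and $Xw_\lambda=0$ by Proposition \ref{presentation}.\hfill\qedsymbol

\section{Proof of Proposition \ref{key}}\label{keyproof}

\subsection{} Consider the series $\sum_{r\le r_0}X_r$, where $r_0\in\bz$ and $X_r$ is an operator on $V$ which maps each $V[j]$ to $V[j+r]$. These series form an associative algebra. It acts on $\overline V$: since $V[j]=0$ for large $j$, only finitely many terms contribute to any one component. The algebra contains the operators $x\otimes f$ for $x\in\lie g$ and $f\in\bc((t^{-1}))$.

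For $1\le s\le k$ define $H_s\in\lie h$ by $(H_s,h)=\lambda^s(h)$ for all $h\in\lie h$, and set
$$A=\sum_{s=1}^k\sum_{r\ge1}\frac{z_s^r}{r}\,H_s\otimes t^{-r},\qquad u=e^Av.$$
Every term of $A$ has negative grade. Hence $e^{\pm A}$ is defined, the identity $e^{-A}Xe^A=e^{-\ad A}(X)$ holds for every series $X$, and $u\in v+\prod_{r<0}V[r]$.

By \eqref{ab} and because $z_0=0$, we have $t^{-a_\alpha}p_\alpha=\prod_{s=1}^k(1-z_s/t)^{(\lambda^s,\alpha)}$. Using the expansion $\log(1-z/t)=-\sum_{r\ge1}z^rt^{-r}/r$ and the fact that $c$ acts on $V$ as $\ell$, we find
$$[x_\alpha^\pm\otimes f,A]=\pm\,x_\alpha^\pm\otimes f\log(t^{-a_\alpha}p_\alpha),\qquad [h\otimes t^r,A]=\sum_{s=1}^kz_s^r\,\ell\lambda^s(h)\quad(r\ge1).$$
Exponentiating gives, for $f\in\bc[t]$ and $r\ge1$,
\begin{align}
(x_\alpha^+\otimes f)\,e^A&=e^A\,(x_\alpha^+\otimes t^{-a_\alpha}p_\alpha f),\label{plus}\\
(x_\alpha^-\otimes p_\alpha f)\,e^A&=e^A\,(x_\alpha^-\otimes t^{a_\alpha}f),\label{minus}\\
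(h\otimes t^r)\,e^A&=e^A\Big(h\otimes t^r+\sum_{s=0}^kz_s^r\,\nu^s(h)\Big).\label{cartan}
\end{align}

\subsection{} We now read off the relations for $u$. Recall that $v$ satisfies \eqref{D1} and \eqref{D2}.

By \eqref{minus}, the relations \eqref{T2} for $u$ are obtained by applying $e^A$ to the relations \eqref{D2} for $v$.

The second relation in \eqref{T1} follows from \eqref{cartan} when $f=t^r$ with $r\ge1$. It holds for $f=1$ because $\lie h$ commutes with $A$ and $\lambda=\sum_s\nu^s$.

For $\alpha\in R^+$ and $r\ge-a_\alpha$ we have
$$(\ell\Lambda_0+\lambda,\alpha+r\delta)=\ell(a_\alpha+r)+b_\alpha/d_\alpha\ge0.$$
So $x_\alpha^+\otimes t^{-a_\alpha}\bc[t]$ kills $v$ by \eqref{extremal}, and \eqref{plus} gives $\lie n^+[t]u=0$.

Finally, $\lie g$ preserves each $V[r]$. By what we have just shown, the component of $u$ in the finite--dimensional $\lie g$--module $V[r]$ has weight $\lambda$ and is killed by $\lie n^+$. It is therefore killed by $(x_i^-)^{\lambda(h_i)+1}$. This is the last relation in \eqref{T1}, and the proofs of Proposition \ref{key} and Theorem \ref{main} are complete.\hfill\qedsymbol

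\end{document}
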